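\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm,a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\ep}{\epsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Ground states and standing waves of arbitrary mass for biharmonic NLS with positive dispersion, up to the Sobolev critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

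\begin{abstract}
We study $\Delta^2u+\mu\Delta u+\lambda u=|u|^{p-2}u$ in $\R^N$ with $\|u\|_2=a$, where $\mu>0$ and $2+8/N<p\le 4^*$. Sun, Yao and Zhang obtained a ground state for $p<4$ under an explicit bound on $a$ and $\mu$, and a second solution for small $\mu$; their results reach $p=4^*$ only for $N\ge9$. We prove that for $N\geq5$ a ground state exists for every such $p$, in the larger range of masses below the threshold at which the Pohozaev manifold degenerates. At most one mass is excluded, and only when $p=4$. The high-energy solution exists in the same range, and for $p=4^*$ in all dimensions $N\ge5$. Finally, for $N\ge2$ there are infinitely many solutions for every $a>0$ and every $\mu>0$, the Sobolev critical case included.
\end{abstract}

\section{Introduction}

The biharmonic NLS with mixed dispersion
\[
i\partial_t\psi-\Delta^2\psi-\mu\Delta\psi+|\psi|^{p-2}\psi=0,\qquad (t,x)\in\R\times\R^N,
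\]
was proposed by Karpman and Shagalov \cite{KS} as a model for intense laser beams; see \cite{Pa} for the Cauchy problem and \cite{BL} for blow-up. We put $4^*=2N/(N-4)$ if $N\ge5$ and $4^*=\infty$ otherwise. The exponent $p$ is always finite, and functions are complex-valued.

The flow conserves the $L^2$-norm, so one looks for standing waves $e^{i\lambda t}u(x)$ of given mass:
\begin{equation}\label{P}
\Delta^2u+\mu\Delta u+\lambda u=|u|^{p-2}u\ \text{ in }\R^N,\qquad \|u\|_2=a,
\end{equation}
with $\lambda\in\R$ unknown. They are the critical points of
\[
\Psi(u)=\frac12\|\Delta u\|_2^2-\frac\mu2\|\nabla u\|_2^2-\frac1p\|u\|_p^p
\quad\text{on}\quad S_a=\{u\in H^2(\R^N):\|u\|_2=a\}.
\]
Let $\sigma=N(p-2)/4$, $\gamma=\sigma/p$ and $u_t(x)=t^{N/4}u(\sqrt t\,x)$. As in \cite{So}, the geometry of $\Psi|_{S_a}$ is read from the fibering map $t\mapsto\Psi(u_t)$. Every solution lies on the Pohozaev manifold $\cP_a$ of those $u\in S_a$ for which $t=1$ is a critical point of this map. According to the sign of the second derivative, $\cP_a=\cP_a^+\cup\cP_a^0\cup\cP_a^-$. We set
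\[
e^\pm(a)=\inf_{\cP_a^\pm}\Psi .
\]
With $\bar p=2+8/N$, the literature falls into three cases.

Case $(i)$: $p\le\bar p$. Solutions are sought as global minimizers; see \cite{BCSN,FJMM}.

Case $(ii)$: $\mu<0$ and $\bar p<p<4^*$. Ground states and multiple radial solutions were obtained in \cite{BCGJ}. For related Sobolev critical problems, with combined powers or on bounded domains, see \cite{LSZ,XC}.

Case $(iii)$: $\mu>0$ and $\bar p<p\le4^*$, so that $\sigma>2$. This is our setting. Let $\cC$ be the best constant in
\begin{equation}\label{GN}
\|u\|_p\le\cC\|\Delta u\|_2^{\gamma}\|u\|_2^{1-\gamma}.
\end{equation}
For $p<\min\{4,4^*\}$, Luo and Yang \cite{LY} found two radial solutions when
\begin{equation}\label{old}
\mu^{\sigma-2}a^{p-2}<C_0:=\frac{\sigma\kappa}{2\,\cC^p},\qquad
\kappa:=\frac{(\sigma-2)^{\sigma-2}}{\gamma(\sigma-1)^{\sigma-1}} .
\end{equation}
For $p<4^*$, Fern\'andez, Jeanjean, Mandel and Mari\c s \cite{FJMM} constructed local minimizers without symmetry below a mass threshold, provided their level is less than $-\mu^2a^2/8$. They showed that this proviso holds if $p<4$, and that for $p\ge4$ and small mass their infimum is not attained. Sun, Yao and Zhang \cite{SYZ} reached $p=4^*$ for $N\ge9$. Their Theorem 1.2 gives a ground state under \eqref{old} when $p<4$. Their Theorem 1.4 gives a minimizer for $e^-(a)$ when $\mu$ is below an unspecified $\mu_a$, and either $N\geq2$, $p<4^*$, or $N\ge9$, $p=4^*$. For recent asymptotic and numerical results on least action solutions, see \cite{KR}.

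To our knowledge, these works leave open the existence of ground states for $p\ge4$, the critical problem for $5\le N\le8$, and existence without an upper bound on the mass. We treat all three questions.

\begin{definition}
A solution of \eqref{P} is a \emph{ground state} if it minimizes $\Psi$ among all solutions of \eqref{P}, whatever their multiplier.
\end{definition}

\subsection{Main results}

We replace \eqref{old} by
\begin{equation}\label{H}
\mu^{\sigma-2}a^{p-2}<C_*:=\frac{2^{\sigma-2}\kappa}{D},\qquad
D:=\sup_{u\in H^2\setminus\{0\}}\frac{\|\nabla u\|_2^{2\sigma-4}\|u\|_p^p}{\|\Delta u\|_2^{2\sigma-2}\|u\|_2^{p-2}} .
\end{equation}
Since $\|\nabla u\|_2^2\le\|u\|_2\|\Delta u\|_2$, we have $D\le\cC^p$, and so $C_*\ge 2^{\sigma-1}\sigma^{-1}C_0>C_0$. The constant $C_*$ is the exact threshold at which $\cP_a^0$ appears (Remark \ref{sharp}). Our first result concerns ground states.

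\begin{theorem}\label{T1}
Let $N\ge5$, $\bar p<p\le4^*$, and assume \eqref{H}.

$(i)$ Problem \eqref{P} has a ground state. If $p=4$, this holds for all but at most one value of $\mu^{\sigma-2}a^{p-2}$.

$(ii)$ If $e^+(a)<-\mu^2a^2/8$, which is always the case for $p<4$, then $e^+(a)$ is attained and the ground states are its minimizers. They are local minimizers of $\Psi|_{S_a}$.

$(iii)$ If $p\ge4$ and $\mu^{\sigma-2}a^{p-2}$ is small, then $\cP_a^+$ contains no solution. So $\Psi|_{S_a}$ has no local minimizer. Moreover $e^-(a)>0$ is attained, and the ground states are its minimizers.

In $(ii)$ and $(iii)$, each ground state is, up to a constant phase, real-valued and sign-changing, and $\lambda>\mu^2/4$.
\end{theorem}

\begin{remark}
The hypothesis on $p$ in \cite[Theorem 1.2]{SYZ} amounts to $p<4$. Part $(i)$ removes it, and $(iii)$ shows that the ground state then changes its nature. For $p<4^*$, the local minimizers in $(ii)$ are essentially those of \cite{FJMM}. We do not know whether the exceptional value in $(i)$ occurs, and we do not address the radial symmetry of ground states.
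\end{remark}

For the high-energy solution, neither the smallness of $\mu$ nor the condition $N\ge9$ is needed.

\begin{theorem}\label{T2}
Let $N\ge1$, $\bar p<p\le4^*$, and assume \eqref{H}. Then every minimizing sequence for $e^-(a)$ is relatively compact in $H^2$ up to translations. Up to a constant phase, each minimizer is a real-valued sign-changing solution of \eqref{P} with $\lambda>\mu^2/4$. Moreover $e^-(a)>e^+(a)$, and $e^-(a)>0$ under \eqref{old}.
\end{theorem}

The last theorem puts no condition on $a$ and $\mu$. The existence of infinitely many standing waves for $\mu>0$ was suggested in the introduction of \cite{FJMM}.

\begin{theorem}\label{T3}
Let $N\ge2$ and $\bar p<p\le4^*$. For all $a,\mu>0$, problem \eqref{P} has a sequence of nonradial solutions with $\lambda>\mu^2/4$ and $\Psi\to+\infty$. If $p<4$, it has a second such sequence with $\lambda\to(\mu^2/4)^+$ and $\Psi\to(-\mu^2a^2/8)^-$. For $N\ge4$ these solutions are real-valued.
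\end{theorem}

We do not use the subadditivity inequalities of \cite{SYZ}, which are the source of the smallness of $\mu$ there. We merge two functions into one so that the three quadratic terms add exactly, while the $L^p$ term does not decrease (Lemma \ref{merge}). The linear algebra behind this is the rank reduction of semidefinite programming \cite{Pat}; concavity of NLS energies in a density matrix is exploited in \cite{GLN}. The bound $\lambda>\mu^2/4$ comes from the second variation and the weak coupling effect for symbols that vanish on a sphere \cite{LSW}. Concentration is excluded with bubbles as in \cite{BN}; for $N=5$ they are superposed on a solution as in \cite{JL,WW,SYZ}, or on a Helmholtz wave. Theorem \ref{T1}$(i)$ also needs a Liouville theorem for $\lambda\le\mu^2/4$, proved by the Agmon--H\"ormander method for embedded eigenvalues. Theorem \ref{T3} uses symmetries of the kind employed by Clapp \cite{Cl}.

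Section 2 collects the tools, and Section 3 contains the compactness argument. Theorem \ref{T1} is proved in Section 4, and Theorems \ref{T2} and \ref{T3} in Section 5.

\section{Preliminary results}

The substitution $u(x)=\nu^{4/(p-2)}v(\nu x)$, $\nu^2=\mu/2$, reduces \eqref{P} to the case $\mu=2$ and preserves $\mu^{\sigma-2}a^{p-2}$. From now on $\mu=2$, $m=a^2$, and
\begin{equation}\label{eq}
\Delta^2u+2\Delta u+\lambda u=|u|^{p-2}u .
\end{equation}
We write
\[
q(u)=(A,B,M,P)(u)=\big(\|\Delta u\|_2^2,\ \|\nabla u\|_2^2,\ \|u\|_2^2,\ \|u\|_p^p\big),
\]
and use $A,B,M,P$ also as coordinates on $\R^4$. Consider the linear forms
\[
K=A-2B+M,\quad E=\tfrac12K-\tfrac1pP,\quad Q=A-B-\gamma P,\quad I_\lambda=E+\tfrac{\lambda-1}2M .
\]
We write $E(u)$ for $E(q(u))$, and so on. Thus $K(u)=\|\Delta u+u\|_2^2$, and $E=\Psi+m/2$ on $S_a$. Dilation and multiplication by $\sqrt\theta$ act on $\R^4$ by
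\[
q_t=(t^2A,tB,M,t^\sigma P),\qquad \theta*q=(\theta A,\theta B,\theta M,\theta^{p/2}P).
\]
We fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ on $\{|x|\le1\}$ and to $0$ on $\{|x|\ge2\}$. Also $\langle x\rangle=(1+|x|^2)^{1/2}$.

The following facts are standard.

(F1) Solutions $u\in H^2$ of \eqref{eq} are $C^4$ and tend to $0$ at infinity. For $p=4^*$, solutions $u\in D^{2,2}$ of $\Delta^2u=|u|^{p-2}u$ are $C^4$. (In the critical case one argues as in \cite{vdV}. Write $|u|^{p-2}=V_1+V_2$ with $\|V_1\|_{N/4}$ small and $V_2$ bounded with compact support. Given $r\in(p,\infty)$, the map $w\mapsto(\Delta^2+2\Delta+2)^{-1}(V_1w)$, respectively $\Delta^{-2}(V_1w)$, is then a contraction on $L^p\cap L^r$, and the usual bootstrap applies.)

(F2) Solutions of \eqref{eq} satisfy the Nehari and Pohozaev identities
\begin{equation}\label{NP}
K+(\lambda-1)M=P,\qquad Q=0
\end{equation}
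(cf.\ \cite[Lemma 2.1]{BCGJ}). Hence $\lambda M=B+(1-\gamma)P$, and $\lambda>0$ if $u\ne0$.

(F3) If $V$ is bounded, a nonzero $C^4$ solution of $\Delta^2v+2\Delta v=Vv$ is nonzero on a dense open set. This is Aronszajn's theorem \cite{Ar} for the pair $w=(v,\Delta v)$, which satisfies $|\Delta w|\le C|w|$.

(F4) If $N\geq5$, $u_n$ is bounded in $D^{2,2}$ and $\|u_n\|_{4^*}\not\to0$, then a subsequence of $\ep_n^{(N-4)/2}u_n(\ep_n(\cdot+y_n))$ has a nonzero weak limit, for suitable $\ep_n>0$ and $y_n\in\R^N$ \cite{Ge}.

\begin{lemma}\label{sign}
A real-valued nontrivial solution $u\in H^2$ of \eqref{eq} changes sign.
\end{lemma}

\begin{proof}
Suppose $u\ge0$. Write $x=(x_1,x')$, $\eta(t)=t_+^4e^{-t}$, $w(x')=e^{-\langle x'\rangle}$ and $\varphi(x)=\eta(\delta(x_1-R))w(\delta x')$. Then
\[
\Delta^2\varphi+2\Delta\varphi=\delta^4\eta''''w+2\delta^2\eta''(w+\delta^2\Delta w)+\delta^2\eta(2\Delta w+\delta^2\Delta^2w).
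\]
The derivatives of $w$ are $O(w)$. Those of $\eta$ are $O(\eta)$ away from $t=0$, and $\eta'',\eta''''\ge0$ near $t=0$. So the right side is at least $-\lambda\varphi/4$ for small $\delta$. Choose $R$ with $u^{p-2}\le\lambda/4$ for $x_1>R$. Testing \eqref{eq} with $\varphi$ gives $\frac\lambda2\int u\varphi\le0$. Thus $u$ vanishes on a half-space, contrary to (F3).
\end{proof}

We work in one of several spaces $X$, each with a subspace $Y\subset\R^N$ of admissible translations. The first is $X_0=H^2(\R^N)$, with $Y=\R^N$. For $N\ge2$, write $x=(z,y)\in\C^k\times\R^{N-2k}$, with $k=1$ if $N\le3$ and $k=2$ if $N\ge4$. For integers $\ell\ge2$ let $X_\ell$ consist of the $u\in H^2$ such that, for all $\theta\in\R$,
\begin{align*}
u(e^{i\theta}z,y)&=e^{i\ell\theta}u(z,y)&&\text{if }k=1,\\
u(e^{i\theta}z,y)&=u(z,y)=-u(e^{i\pi/\ell}z_1,z_2,y)&&\text{if }k=2,
\end{align*}
and let $Y=\{z=0\}$. In both cases
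\begin{equation}\label{odd}
u\circ\rho_\ell=-u\qquad(u\in X_\ell),
\end{equation}
where $\rho_\ell$ multiplies the first complex coordinate by $e^{i\pi/\ell}$.

Each $X$ is a closed complex subspace, invariant under dilations, translations in $Y$, and radial cut-offs in space or frequency. Critical points of $I_\lambda|_X$ solve \eqref{eq}, by symmetric criticality \cite{Pal}. Except for $X_\ell$ with $k=1$, the space is closed under conjugation. We denote by $\cC(X)$ and $D(X)$ the constants in \eqref{GN} and \eqref{H} computed on $X$, so that $D(X)\le\cC(X)^p$.

Translations can always be taken in $Y$, for the following reason.

(F5) Let $v_n$ be bounded in $L^p$, with $|v_n|$ invariant under $z\mapsto e^{i\theta}z$. If $v_n(\cdot+y_n)\wto v\ne0$, then $\operatorname{dist}(y_n,Y)$ is bounded. Indeed, $\int_{|x-y_n|<R}|v_n|^p\ge c>0$ for some $R$ and all large $n$, and otherwise these balls would have arbitrarily many disjoint rotated copies. Along a subsequence, we may thus replace $y_n$ by its projection on $Y$.

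\begin{lemma}\label{bessel}
There is a bounded real-analytic $j\not\equiv0$ with $\Delta j+j=0$ such that $h_R=\chi(\cdot/R)j\in X$ and, as $R\to\infty$,
\[
K(h_R)=O(1/R),\qquad M(h_R)=O(R),\qquad M(h_R)\to\infty .
\]
For $X=X_0$, $j$ is real and $j(0)>0$.
\end{lemma}

\begin{proof}
Take $j(x)=\int_{\mathbb S^{N-1}}e^{ix\cdot\xi}g(\xi)\,dS(\xi)$. Here $g=1$ for $X_0$, while for $X_\ell$ we take $g=z^\ell$ if $k=1$ and $g=\re(z_1\bar z_2)^\ell$ if $k=2$. Then $j$ has the required symmetry, and $j\notin L^2$ since $\hat j$ is carried by the sphere. By stationary phase, $|j|+|\nabla j|\le C\langle x\rangle^{-(N-1)/2}$. Finally $(\Delta+1)h_R$ is supported in $R\le|x|\le2R$ and bounded there by $CR^{-1}(|j|+|\nabla j|)$.
\end{proof}

\begin{lemma}\label{merge}
For $v_1,v_2\in X$ there is $w\in X$ such that
\[
(A,B,M)(w)=(A,B,M)(v_1)+(A,B,M)(v_2),\qquad P(w)\ge\int(|v_1|^2+|v_2|^2)^{p/2}.
\]
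In particular $P(w)\ge P(v_1)+P(v_2)$, with strict inequality if $v_1v_2\not\equiv0$.
\end{lemma}

\begin{proof}
This is clear if $v_1,v_2$ are linearly dependent over $\C$, so assume they are not. For a Hermitian $2\times2$ matrix $\Gamma$, put $\varrho_\Gamma=\sum\Gamma_{ik}v_i\bar v_k$ and
\[
M(\Gamma)=\int\varrho_\Gamma,\quad B(\Gamma)=\sum\Gamma_{ik}\int\nabla v_i\cdot\nabla\bar v_k,\quad A(\Gamma)=\sum\Gamma_{ik}\int\Delta v_i\,\Delta\bar v_k .
\]
These are three real linear forms on a real space of dimension four, so they all vanish at some $\Gamma_1\ne0$. The Gram matrix of $v_1,v_2$ is positive definite and $M(\Gamma_1)=0$, so $\Gamma_1$ has eigenvalues of both signs. Hence $\{s:\mathrm{Id}+s\Gamma_1\ge0\}$ is a compact interval containing $0$, and at its endpoints the matrix has rank one. The convex function $s\mapsto\int\varrho_{\mathrm{Id}+s\Gamma_1}^{p/2}$ is maximal at one endpoint. Write the corresponding matrix as $(\alpha_i\bar\alpha_k)$ and take $w=\alpha_1v_1+\alpha_2v_2$.
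\end{proof}

Define
\[
\cQ=\overline{\{(A(v),B(v),M(v),P):\ v\in X,\ 0\le P\le P(v)\}}\subset\R^4 .
\]
This set is invariant under $q\mapsto q_t$ and $q\mapsto\theta*q$, and under lowering $P$ to any nonnegative value. By Lemma \ref{merge},
\[
\cQ+\cQ\subset\cQ .
\]
Lemma \ref{bessel} gives $q(h_R/\|h_R\|_2)\to(1,1,1,0)$, so $(1,1,1,0)\in\cQ$. Scaling and taking limits and sums, we get
\[
\mathcal Z:=\{(A,B,M,0):A,B,M\ge0,\ B^2\le AM\}\subset\cQ .
\]
By the Brezis--Lieb lemma,
\begin{equation}\label{BL}
u_n\wto u\text{ in }X,\ \ q(u_n)\to q_0\quad\Longrightarrow\quad q(u_n-u)\to q_0-q(u)\in\cQ .
\end{equation}
If $p=4^*$, we put $S=\cC(X)^{-2}$, $\Sigma=S^{N/4}$, and
\[
b(\beta)=(S\beta^2,0,0,\beta^p),\qquad b_*=b(\Sigma^{1/p})=(\Sigma,0,0,\Sigma).
\]
If $p<4^*$ we use only $b(0)=0$.

A bounded sequence $w_n$ in $H^2$ is said to \emph{vanish} if $w_n(\cdot+y_n)\wto0$ for all $y_n\in\R^N$. We denote by $w^<$ and $w^>$ the parts of $w$ with frequencies $|\xi|<R$ and $|\xi|\ge R$.

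\begin{lemma}\label{van}
If $w_n$ vanishes, then $\|w_n^<\|_p\to0$ for each $R$, and $\|w_n\|_p\to0$ if $p<4^*$. If moreover $w_n\in X$ and $q(w_n)\to q$, then $q=\zeta+b(\beta)$ with $\zeta\in\mathcal Z$ and $\beta=P(q)^{1/p}$.
\end{lemma}

\begin{proof}
Since $w_n^<$ is the convolution of $w_n$ with a fixed $L^2$ function, $\|w_n^<\|_\infty\to0$, and so $\|w_n^<\|_p\to0$. Also $M(w_n^>)\le CR^{-4}$ and $B(w_n^>)\le CR^{-2}$. If $p<4^*$, then $\gamma<1$ and \eqref{GN} gives $\|w_n\|_p\to0$, so $q\in\mathcal Z$. If $p=4^*$, then $A(w_n^>)\ge S\|w_n^>\|_p^2\to S\beta^2$. Hence $A(q)\ge S\beta^2$, and $B(w_n^<)^2\le A(w_n^<)M(w_n)$ yields
\[
B(q)\le\sqrt{(A(q)-S\beta^2)M(q)}+CR^{-2}.
\]
Let $R\to\infty$.
\end{proof}

\begin{lemma}\label{sym}
$(i)$ $\cC(X_\ell)\to0$ as $\ell\to\infty$.

$(ii)$ Let $p=4^*$. There are $V_\ep\in X$ with $q(V_\ep)\to b_*$ as $\ep\to0$; hence $b(\beta)\in\cQ$ for all $\beta\ge0$. Unless $N=5$ and $X=X_0$, they satisfy
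\begin{equation}\label{bub}
q(V_\ep)-b_*=(0,B_\ep,0,0)+o(B_\ep),\qquad B_\ep=B(V_\ep)>0 .
\end{equation}
\end{lemma}

\begin{proof}
$(i)$ Otherwise there are $\ell_n\to\infty$ and $u_n\in X_{\ell_n}$ with $A(u_n)=M(u_n)=1$ and $\|u_n\|_p\ge c>0$. Use Lemma \ref{van} if $p<4^*$, (F4) if $p=4^*$, and then (F5). After translations in $Y$, and dilations if $p=4^*$, we get $u_n\to u\ne0$ in $L^2_{\rm loc}$. Since $\rho_{\ell_n}\to\mathrm{Id}$, \eqref{odd} gives $u=-u$, which is absurd.

$(ii)$ For $X_0$, take $V_\ep=\chi U_\ep$, where $U_\ep=c_N\ep^{(N-4)/2}(\ep^2+|x|^2)^{-(N-4)/2}$ is the Sobolev optimizer with $A=P=\Sigma$. Direct computation gives
\begin{equation}\label{std}
A(V_\ep)=\Sigma+O(\ep^{N-4}),\quad P(V_\ep)=\Sigma+O(\ep^N),\quad M(V_\ep)=O(\ep^{N-4}+\ep^3).
\end{equation}
Also $B_\ep\to0$, with $B_\ep\ge c\ep^2$ for $N\ge7$ and $B_\ep\ge c\ep^2|\log\ep|$ for $N=6$. This gives \eqref{bub}.

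Now let $X=X_\ell$, and let $\dot X$ be its closure in $D^{2,2}$. Take a minimizing sequence for $S$ with $\|W_n\|_p=1$. By (F4) and (F5) we may assume $W_n\wto W\ne0$ in $\dot X$. The Brezis--Lieb lemma gives $1\ge P(W)^{2/p}+(1-P(W))^{2/p}$, so $P(W)=1$ and $W$ is an optimizer. We rescale it so that $A(W)=P(W)=\Sigma$.

The Kelvin transform $W^*(x)=|x|^{4-N}W(x/|x|^2)$ preserves $\dot X$, $A$ and $P$. So $W^*$ is also an optimizer. It solves $\Delta^2W^*=|W^*|^{p-2}W^*$ and is $C^4$ by (F1). As $\ell\ge2$, $-1$ is not an eigenvalue of $\rho_\ell$, and \eqref{odd} forces $W^*(0)=0$ and $\nabla W^*(0)=0$. Therefore $|W(x)|\le C|x|^{2-N}$ for $|x|\ge1$, and $W\in H^2$ because $N\ge5$. The functions $V_\ep=\ep^{-(N-4)/2}W(\cdot/\ep)$ satisfy $q(V_\ep)=(\Sigma,\ep^2B(W),\ep^4M(W),\Sigma)$.
\end{proof}

We turn to the fibering map $\phi_q(t)=E(q_t)$. If $A,P>0$, then
\[
\phi_q'(t)=tA-B-\gamma t^{\sigma-1}P
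\]
is strictly concave and tends to $-\infty$. Let $\Omega\subset\R^4$ be the open set where $A,P>0$ and $\max_{t>0}\phi_q'>0$. Computing the maximum, we find for $A,P>0$ and $B\ge0$ that
\begin{equation}\label{Om}
q\in\Omega\iff B^{\sigma-2}P<\kappa A^{\sigma-1}.
\end{equation}
On $\Omega$, $\phi_q'$ has a largest positive zero $t^-(q)$. If $B>0$, it has exactly one other, $t^+(q)<t^-(q)$, and $t^+$ minimizes $\phi_q$ on $(0,t^-]$. These zeros are simple, hence smooth in $q$. The functions $L^\pm(q)=\phi_q(t^\pm(q))$ satisfy
\begin{equation}\label{dL}
dL^\pm(q)\delta=E(\delta_{t^\pm(q)}),\qquad\text{so that}\quad\partial_PL^\pm<0 .
\end{equation}
Put $m_*(X)=(\kappa/D(X))^{2/(p-2)}$. For $X=X_0$, condition \eqref{H} reads $m<m_*$. For $m<m_*(X)$, \eqref{Om} shows that $\cP_a^0\cap X=\emptyset$, and we set
\[
c^\pm(m)=\inf_{\cP_a^\pm\cap X}E=\inf\{L^\pm(q(u)):u\in X,\ M(u)=m\}.
\]
For $X=X_0$ we have $c^\pm=e^\pm+m/2$.

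We say that $q\in\cQ$ is \emph{of type $\pm$} if $P>0$, $Q(q)=0$ and $\pm\phi_q''(1)>0$. For such $q$,
\begin{equation}\label{coer}
E=\Big(\frac12-\frac1\sigma\Big)A-\Big(1-\frac1\sigma\Big)B+\frac M2,\qquad B\le\sqrt{AM}.
\end{equation}
From $\phi_q''(1)=A-\gamma(\sigma-1)P$ we obtain
\begin{align}
&\text{type }+:\quad B>\tfrac{\sigma-2}{\sigma-1}A>0,\ \text{ hence }A\le\big(\tfrac{\sigma-1}{\sigma-2}\big)^2M;\label{plus}\\
&\text{type }-:\quad A<\gamma(\sigma-1)P\le\gamma(\sigma-1)\,\cC(X)^pA^{\sigma/2}M^{(p-\sigma)/2}.\label{minus}
\end{align}

\begin{lemma}\label{fib}
Let $0<m<m_*(X)$, and let $q\in\cQ$ with $P>0$ and $M\le m$.

$(i)$ $q\in\Omega$. If $M=m$, then $L^-(q)\ge c^-(m)$, and $L^+(q)\ge c^+(m)$ provided $B>0$.

$(ii)$ If $Q(q)=0$, then $q$ is of type $+$ or $-$, and accordingly $E(q)\ge c^\pm(m)$.

$(iii)$ If $q$ is of type $+$, $\theta\ge1$ and $\theta M\le m$, then $E(\theta*q)\ge c^+(m)$.
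\end{lemma}

\begin{proof}
$(i)$ Inequality \eqref{GN} and $B^{\sigma-2}P\le D(X)M^{(p-2)/2}A^{\sigma-1}$ persist on $\cQ$. So $A>0$, and $q\in\Omega$ by \eqref{Om}. If $M=m$, then $q$ is a limit of points $q_n=(A(v_n),B(v_n),m,P_n)$ with $M(v_n)=m$ and $0<P_n\le P(v_n)$. By \eqref{dL}, $L^\pm(q_n)\ge L^\pm(q(v_n))\ge c^\pm(m)$.

$(ii)$ For $0\le s\le m-M$, the point $q+s(1,1,1,0)$ lies in $\cQ$, hence in $\Omega$. It has $Q=0$ and the same value of $E$ as $q$. Since $\phi''(1)$ cannot vanish along this segment, the type is constant. Apply $(i)$ at $s=m-M$.

$(iii)$ We have $t^-(q)>1$. For $1<s\le\theta$, $Q(s*q)=\gamma P(s-s^{p/2})<0$, so $t^-(s*q)\ne1$. By continuity $t^-(\theta*q)>1$, whence $E(\theta*q)\ge L^+(\theta*q)$. Now apply $(ii)$ to the dilate of $\theta*q$ by $t^+(\theta*q)$.
\end{proof}

\begin{remark}\label{sharp}
The quotient defining $D$ tends to $0$ along $h_R$, so it takes every value in $(0,D)$ on the connected set $S_a$. If $m>m_*(X_0)$, some $u\in S_a$ therefore satisfies $B^{\sigma-2}P=\kappa A^{\sigma-1}$, and a dilate of $u$ belongs to $\cP_a^0$.
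\end{remark}

\section{The compactness of minimizing sequences}

\begin{proposition}\label{comp}
Let $0<m<m_*(X)$. Choose the sign $-$, or choose the sign $+$ and assume $c^+(m)<0$. Let $u_n\in\cP_a^\pm\cap X$ with $E(u_n)\to c^\pm(m)$. Then, after translations in $Y$, a subsequence converges in $H^2$ to a minimizer $u$, which solves \eqref{eq} with $\lambda>1$. If $X$ is closed under conjugation, $u$ is real up to a constant phase.
\end{proposition}

\begin{proof}
By \eqref{coer} the sequence is bounded, so we may assume $q(u_n)\to q_0=(A_0,B_0,m,P_0)$. We have $P_0>0$: for the sign $-$ by \eqref{minus}, and for the sign $+$ because $E\ge-P/p$. By Lemma \ref{fib}, $q_0$ is of type $\pm$ and $L^\pm(q_0)=E(q_0)=c^\pm(m)$. The function
\[
F(q)=L^\pm\big((m/M)*q\big)
\]
is smooth near $q_0$, and $F\ge F(q_0)$ on $\cQ$ near $q_0$. Define $\lambda$ by $K(q_0)+(\lambda-1)m=P_0$. By \eqref{dL},
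\[
dF(q_0)\delta=E(\delta)-\frac{M(\delta)}{2m}\big(K(q_0)-P_0\big)=I_\lambda(\delta).
\]
Consequently
\begin{equation}\label{first}
I_\lambda(\delta)\ge-C|\delta|^2\qquad\text{if }q_0+\delta\in\cQ\text{ and }|\delta|\text{ is small}.
\end{equation}
Taking $\delta=s(1,1,1,0)$ with $s\downarrow0$ gives $\lambda\ge1$. Near $q_0$, on the plane $\{M=m,\ Q=0\}$, we have $t^\pm=1$, so $F=E$ is affine there. Thus
\begin{equation}\label{second}
d^2F(q_0)[\delta,\delta]=0\qquad\text{if }M(\delta)=Q(\delta)=0 .
\end{equation}

\emph{Step 1: nonzero weak limits.} Suppose a subsequence of translates of $u_n$ along $Y$ converges weakly to $u\ne0$. By \eqref{BL}, $q(v)+q_0-q(u)\in\cQ$ for all $v\in X$. So the $C^2$ function $v\mapsto F(q(v)+q_0-q(u))$ has a local minimum at $u$. Its first variation shows that $u$ solves \eqref{eq}, that is,
\[
\cL u=0,\qquad \cL:=\Delta^2+2\Delta+\lambda-|u|^{p-2}.
\]
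By \eqref{second}, its second variation shows that
\[
H(h):=\langle\cL h,h\rangle-(p-2)\int|u|^{p-4}(\re\bar uh)^2\ge0
\]
for all $h\in X$ with $M'(u)h=Q'(u)h=0$. Hence $H$ is not negative definite on any real three-dimensional subspace of $X$.

If $\lambda=1$, Lemma \ref{bessel} gives $\langle\cL h_R,h_R\rangle\to-\int|u|^{p-2}|j|^2<0$. Fix $R$ large. For $\alpha\in\R$ and $\tau\in\C$ we have $H(\alpha u+\tau h_R)\le|\tau|^2\langle\cL h_R,h_R\rangle$, and $H(u)=-(p-2)P(u)<0$. So $H$ is negative definite on a three-dimensional space. This contradiction shows that $\lambda>1$.

Let $X$ be closed under conjugation, and suppose $\re u$ and $\im u$ are linearly independent. Identify $\C$ with $\R^2$. For a real symmetric $2\times2$ matrix $T\ne0$ we have $Tu\in X$ and $\cL(Tu)=0$, so
\[
H(Tu)=-(p-2)\int|u|^{p-4}(u\cdot Tu)^2 .
\]
If $T$ is definite, then $u\cdot Tu\not\equiv0$. Otherwise $u\cdot Tu$ is a product of two nontrivial real combinations of $\re u$ and $\im u$. Each factor is a nonzero solution of $\cL v=0$, so the product is nonzero by (F3). Again $H$ is negative definite on a three-dimensional space. Hence $u$ is real up to a phase.

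\emph{Step 2: no splitting.} If $u_n$ vanishes, put $u=0$. Otherwise, by (F5), we pass to a subsequence and translate so that $u_n\wto u\ne0$. We claim that $w_n=u_n-u$ vanishes.

If not, then $u\neq0$ and, along a subsequence, $w_n(\cdot+y_n)\wto v\ne0$ with $y_n\in Y$ and $|y_n|\to\infty$. Then $u_n(\cdot+y_n)\wto v$, so Step 1 applies to both $u$ and $v$. By (F3), $uv\not\equiv0$. Using \eqref{BL} twice, $q_0-q(u)-q(v)\in\cQ$. Lemma \ref{merge} now gives $q_0+(0,0,0,s)\in\cQ$ for some $s>0$, hence for all small $s>0$. This contradicts \eqref{first}.

By \eqref{BL} and Lemma \ref{van},
\[
q_0=q(u)+\zeta+b(\beta),\qquad\zeta\in\mathcal Z,\quad\beta\ge0 .
\]
We stay in $\cQ$ if we replace $\zeta$ by $(1\pm s)\zeta$, or vary $\beta>0$. So \eqref{first} gives
\begin{equation}\label{zeta}
K(\zeta)+(\lambda-1)M(\zeta)=0,
\end{equation}
and either $\beta=0$ or $S\beta^2=\beta^p$, that is, $b(\beta)=b_*$.

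\emph{Step 3: no concentration.} Suppose $\beta>0$, so that $p=4^*$ and $q_0=q(u)+\zeta+b_*$. If \eqref{bub} holds, then $\delta=q(V_\ep)-b_*$ satisfies $q_0+\delta\in\cQ$, $|\delta|=O(B_\ep)$ and $I_\lambda(\delta)=-B_\ep(1+o(1))$. This contradicts \eqref{first}.

There remains the case $N=5$, $p=10$, $X=X_0$. From \eqref{std} and the form of $U_\ep$,
\[
q(V_\ep)=b_*+O(\ep),\qquad \int V_\ep=O(\ep^{1/2}),\qquad\int(V_\ep^2+V_\ep^8)=O(\ep),
\]
and $\int V_\ep^9g=(d\,g(0)+o(1))\ep^{1/2}$ for continuous $g$, where $d=\int U_1^9\in(0,\infty)$.

If $u\ne0$, Step 1 allows us to assume that $u$ is real and, after a translation, that $u(0)>0$. Put $\delta=q(u+V_\ep)-q(u)-b_*$, so that $q_0+\delta\in\cQ$. Move the derivatives onto $u\in C^4$ in the cross terms, and use
\[
(u+V_\ep)^{10}=u^{10}+V_\ep^{10}+10u^9V_\ep+10uV_\ep^9+O(V_\ep^2+V_\ep^8).
\]
This gives $|\delta|=O(\ep^{1/2})$ and
\[
I_\lambda(\delta)=\int V_\ep\,\cL u-\int uV_\ep^9+O(\ep)=-(d\,u(0)+o(1))\ep^{1/2},
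\]
contrary to \eqref{first}.

If $u=0$, then $M(\zeta)=m$, and \eqref{zeta} forces $\lambda=1$. For fixed $T>0$ and $R>2$ put $\delta=q(V_\ep+T\ep^{1/2}h_R)-b_*$. Then $q_0+\delta\in\cQ$ and $|\delta|=O(\ep)$. The cross term in $K$ is zero, because $(\Delta+1)h_R=0$ on the support of $V_\ep$. By convexity of $s\mapsto s^{10}$,
\[
I_1(\delta)\le\ep\Big(C_1+\frac{T^2}2K(h_R)-T\,d\,j(0)+o(1)\Big),
\]
with $C_1>0$ independent of $T$ and $R$. Choose $T$ with $T\,d\,j(0)=C_1+2$, and then $R$ with $T^2K(h_R)\le2$. This again contradicts \eqref{first}.

\emph{Step 4: conclusion.} Now $\beta=0$, so $P(u)=P_0>0$ and $\lambda>1$ by Step 1. As $K\ge0$ on $\mathcal Z$, \eqref{zeta} gives $M(\zeta)=0$, and then $\zeta=0$. Therefore $u_n\to u$ in $H^2$, and $q(u)=q_0$.
\end{proof}

In particular $c^-(m)$ is attained at a solution $u^-$, and
\begin{equation}\label{order}
c^+(m)\le L^+(q(u^-))<c^-(m).
\end{equation}
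Applied to constant sequences, the proposition shows that its conclusions hold for every minimizer.

\section{The existence of ground states}

\begin{lemma}\label{strict}
If $p<4$ and $0<m<m_*(X)$, then $c^+(m)<0$.
\end{lemma}

\begin{proof}
This is known for $X_0$ \cite{FJMM,LY}. In general let $v=\sqrt m\,h_R/\|h_R\|_2$. By Lemma \ref{bessel},
\[
\frac{K(v)}{P(v)}=\frac{K(h_R)}{P(h_R)}\Big(\frac{M(h_R)}m\Big)^{(p-2)/2}=O(R^{(p-4)/2}),
\]
so $E(v)<0$ for large $R$. Since $q(v)\to(m,m,m,0)$, we have $\phi_{q(v)}''(1)>0$, and so $t^-(q(v))>1$. Thus $c^+(m)\le L^+(q(v))\le E(v)<0$.
\end{proof}

For the rest of this section, $X=X_0$ and $N\ge5$. We need two estimates. The first is a variant of the inequalities of \cite{FJMM}:
\begin{equation}\label{ST}
\|u\|_r^2\le C\big(\sqrt{K(u)M(u)}+K(u)\big),\qquad 3\le r\le4^*.
\end{equation}
To see it, let $u'$ be the part of $u$ with frequencies $\frac12<|\xi|<2$. By Sobolev's inequality, $\|u-u'\|_r^2\le CK(u)$. Since $r\ge2(N+1)/(N-1)$, the Stein--Tomas theorem \cite{To} and the Cauchy--Schwarz inequality give
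\[
\|u'\|_r\le C\int_{1/2}^2\|\hat u(s\,\cdot)\|_{L^2(\mathbb S^{N-1})}\,ds\le C\delta^{-1/2}(K+\delta^2M)^{1/2}
\]
for every $\delta>0$. Take $\delta^2=K/M$.

The second concerns the kernel of $(-\Delta-z)^{-2}$, $\im z>0$. Differentiating the resolvent kernel in $z$, one finds that it equals
\[
G_z(x)=\frac i{16\pi}\Big(\frac{\sqrt z}{2\pi|x|}\Big)^{\frac{N-4}2}H^{(1)}_{\frac{N-4}2}(\sqrt z\,|x|).
\]
For $N=5$ this is $e^{i\sqrt z|x|}/(16\pi^2|x|)$. Locally uniformly for $z\ne0$ with $\im z\ge0$, the asymptotics of Hankel functions give
\begin{equation}\label{ker}
|G_z(x)|\le C|x|^{4-N}\ \ (|x|\le1),\qquad |G_z(x)|\le C|x|^{-(N-3)/2}\ \ (|x|\ge1).
\end{equation}

\begin{proposition}\label{liou}
Let $N\ge5$ and $4\le p\le4^*$. If $\lambda\le1$, then \eqref{eq} has no nontrivial solution in $H^2$.
\end{proposition}

\begin{proof}
Let $u$ be such a solution. By (F2), $\lambda>0$, so
\[
\Delta^2+2\Delta+\lambda=(\Delta+z_1)(\Delta+z_2),\qquad z_{1,2}=1\pm\sqrt{1-\lambda}>0 .
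\]
Put $V=|u|^{p-2}$ and $f=Vu$. Since $p\ge4$, both belong to $L^1\cap L^\infty$.

\emph{Step 1: $|u|\le C\langle x\rangle^{-5/4}$.} By dominated convergence on the Fourier side, $u$ is the $L^2$ limit of $(-\Delta-z_1-i\ep)^{-1}(-\Delta-z_2-i\ep)^{-1}f$ as $\ep\downarrow0$. Together with \eqref{ker}, this gives
\[
u=G*f,\qquad G=\int_0^1G_{sz_1+(1-s)z_2}\,ds .
\]
For $|x|\ge1$ we have $|G(x)|\le C|x|^{-\alpha}$, with $\alpha=1$ if $(N,\lambda)=(5,1)$ and $\alpha=3/2$ otherwise. (For $N=5$ and $\lambda<1$, integrate by parts in $s$.)

The bounded weights $w_T=\min\{\langle x\rangle^\alpha,T\}$, $T\geq1$, satisfy $w_T(x)\le Cw_T(y)\langle x-y\rangle^\alpha$. Also $\langle x\rangle^\alpha G\in L^1+L^\infty$. Therefore
\[
\|w_Tu\|_\infty\le C_R+C\|V\|_{(L^1\cap L^\infty)(|y|>R)}\|w_Tu\|_\infty ,
\]
with constants independent of $T$. Taking $R$ large and then $T\to\infty$, we get $|u|\le C\langle x\rangle^{-\alpha}$.

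It remains to improve this when $(N,\lambda)=(5,1)$. Then $G(x)=ce^{i|x|}/|x|$, and $|f|\le C\langle y\rangle^{-1}|u|^2\le C\langle y\rangle^{-3}$. The continuous function $\hat f$ vanishes on the unit sphere, since $\hat f/(|\xi|^2-1)^2\in L^2$. Let $r=|x|$ be large. For $|y|\le r^{1/4}$,
\[
G(x-y)=c\,r^{-1}e^{ir}e^{-ix\cdot y/r}+O(r^{-3/2}).
\]
Since $\hat f(x/r)=0$ and $\int_{|y|>r^{1/4}}|f|\le Cr^{-1/4}$, this region contributes $O(r^{-5/4})$ to $(G*f)(x)$. So does the region where $|y|>r^{1/4}$ and $|x-y|>r/2$. Where $r^{1/4}<|x-y|\le r/2$, the integrand is at most $Cr^{-5/4}|u|^2$. Finally, $|x-y|\le r^{1/4}$ contributes at most $Cr^{-3}\int_{|y|\le r^{1/4}}|y|^{-1}dy=O(r^{-2})$.

\emph{Step 2: rapid decay.} Let $L^2_s=\langle x\rangle^{-s}L^2$. Agmon's division theorem \cite[Theorem 3.2]{Ag} implies the following: if $z>0$, $s>1/2$, $w\in L^2$ and $(\Delta+z)w\in L^2_s$, then $w\in L^2_{s-1}$. (The trace of the Fourier transform of $(\Delta+z)w$ on $|\xi|^2=z$ is zero because $w\in L^2$.) By Step 1, $V\le C\langle x\rangle^{-5/2}$. Hence, for $s\ge0$,
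\[
u\in L^2_s\ \Rightarrow\ f\in L^2_{s+5/2}\ \Rightarrow\ (\Delta+z_1)u\in L^2_{s+3/2}\ \Rightarrow\ u\in L^2_{s+1/2}.
\]
So $u$ belongs to every $L^2_s$. By local elliptic estimates, so do its derivatives of order at most four.

\emph{Step 3: $u=0$.} By \cite[Proposition 14.7.1]{Ho}, for $z,\tau>0$ and $w\in C_c^\infty(\R^N\setminus\{0\})$,
\[
2z\tau\int|x|^\tau|w|^2\le\int|x|^{\tau+2}|(\Delta+z)w|^2 .
\]
Fix $r>0$ and let $w=(1-\chi(\cdot/r))u$. By Step 2 and density, the inequality applies to $w$ and to $(\Delta+z_1)w$. The function $(\Delta^2+2\Delta+\lambda-V)w$ is bounded and supported in $|x|\le2r$, and $|x|^2V$ is bounded. Thus
\[
4\lambda\tau^2\int|x|^\tau|w|^2\le\int|x|^{\tau+4}|(\Delta^2+2\Delta+\lambda)w|^2\le C\int|x|^\tau|w|^2+C_r(2r)^\tau .
\]
Letting $\tau\to\infty$ gives $u=0$ for $|x|>2r$, and $r$ is arbitrary.
\end{proof}

\begin{lemma}\label{small}
Let $N\ge5$ and $4\le p\le4^*$. Let $u_n$ be nontrivial solutions of \eqref{eq}, with multipliers $\lambda_n$, such that $M(u_n)$ is bounded and $P(u_n)\to0$. Then $p=4$, $\liminf M(u_n)>0$, and $K(u_n)/P(u_n)\to1/2$.
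\end{lemma}

\begin{proof}
We drop the index $n$. By Proposition \ref{liou}, $\omega=\lambda-1>0$, so $K\le P$ by \eqref{NP}. Then \eqref{ST} with $r=p$ gives
\[
1\le CP^{\frac12-\frac2p}M^{\frac12}+CP^{1-\frac2p}.
\]
Hence $p=4$ and $\liminf M>0$. It follows that $N\le8$ and $\omega\le P/M\to0$. With $f=|u|^2u$, Plancherel's theorem gives
\[
2K-P=K-\omega M=\int\frac{(|\xi|^2-1)^2-\omega}{((|\xi|^2-1)^2+\omega)^2}|\hat f|^2\,d\xi=\re\int\bar f\,(G_{1+i\sqrt\omega}*f).
\]
By \eqref{ker}, $|G_{1+i\sqrt\omega}|\le C(|x|^{-N/2}+1)$. The Hardy--Littlewood--Sobolev inequality and \eqref{ST} with $r=3$ now yield
\[
|2K-P|\le C\big(\|f\|_{4/3}^2+\|f\|_1^2\big)=C\big(P^{3/2}+\|u\|_3^6\big)\le CP^{3/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Every solution of \eqref{P} lies in $\cP_a^+\cup\cP_a^-$.

$(ii)$ The hypothesis is $c^+(m)<0$, which holds for $p<4$ by Lemma \ref{strict}. By Proposition \ref{comp} and \eqref{order}, $c^+(m)$ is attained and the ground states are its minimizers. The set $\{u\in S_a:\phi_{q(u)}''(1)>0\}$ is open in $S_a$ and contains $\cP_a^+$. On it $t^->1$, so $E\ge L^+\ge c^+(m)$. The ground states are therefore local minimizers.

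$(iii)$ If there were solutions of type $+$ with masses tending to $0$, then $P\to0$ along them by \eqref{plus} and \eqref{GN}. Lemma \ref{small} excludes this. A local minimizer of $\Psi|_{S_a}$ would be a solution of type $+$, so there is none. All solutions lie in $\cP_a^-$, and Proposition \ref{comp} identifies the ground states. For small $m$, \eqref{minus} gives $A\geq c>0$ on $\cP_a^-$ with $c$ independent of $m$, and then $e^-(a)>0$ by \eqref{coer}.

The last assertion of the theorem follows from Proposition \ref{comp} and Lemma \ref{sign}.

$(i)$ By $(ii)$ we may assume $c^+(m)\ge0$, and hence $p\ge4$. If $p=4$, call such an $m$ \emph{exceptional} if $c^+(m')<0$ for all $m'\in(m,m_*)$. There is at most one exceptional $m$, and we exclude it.

Let $c$ be the infimum of $E$ over the solutions of \eqref{P}. If $c=c^-(m)$, then $u^-$ is a ground state. So assume $c<c^-(m)$, and take solutions $u_n$ with $E(u_n)\to c$ and $E(u_n)<c^-(m)$. They are of type $+$, hence bounded. By \eqref{NP} and Proposition \ref{liou}, we may assume $\lambda_n\to1+\omega$ with $\omega\ge0$, and $q(u_n)\to q_0=(A_0,B_0,m,P_0)$.

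We first show that $P_0>0$. Otherwise Lemma \ref{small} gives $p=4$ and $K(u_n)/P(u_n)\to\frac12$. For $m'=\theta m\in(m,m_*)$ and large $n$, Lemma \ref{fib}$(iii)$ then gives
\[
c^+(m')\le E(\theta*q(u_n))=\tfrac\theta4P(u_n)(1-\theta+o(1))<0 .
\]
So $m$ would be exceptional.

Next, $u_n$ does not vanish. Otherwise, by Lemma \ref{van}, $p=4^*$ and $q_0=\zeta+b(\beta)$ with $\beta^p=P_0$. Testing the equation with $u_n^<$ gives $K(u_n^<)+(\lambda_n-1)M(u_n^<)\to0$. Since $M(u_n^<)\ge m-CR^{-4}$, we get $\omega=0$. Then $P_0=K(q_0)\ge S\beta^2$, so $P_0\ge\Sigma$. As $b_*$ is of type $-$, Lemma \ref{fib}$(ii)$ gives
\[
c=\Big(\frac12-\frac1p\Big)P_0\ge E(b_*)\ge c^-(m),
\]
a contradiction.

After translations, then, $u_n\wto u\ne0$ along a subsequence, and $u$ solves \eqref{eq} with $\lambda=1+\omega$. Proposition \ref{liou} gives $\omega>0$. Put $q^1=q(u)$ and $q^2=q_0-q^1$, which lies in $\cQ$ by \eqref{BL}. If $q^2=0$, then $u$ is a ground state.

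Suppose $q^2\ne0$. The linear identities \eqref{NP} hold for $q_0$ and $q^1$, hence for $q^2$. Since $\omega>0$, they force $P(q^2)>0$. By Lemma \ref{fib}$(ii)$ and \eqref{order}, each $q^i$ has a type and $E(q^i)\ge0$. Since $E(q^1)+E(q^2)=c<c^-(m)$, both are of type $+$. One of them, say $q$, has $0<M(q)\le m/2$. Now $2^{p/2}\ge p$ because $p\ge4$, so Lemma \ref{fib}$(iii)$ gives
\[
0\le c^+(m)\le E(2*q)=K(q)-\frac{2^{p/2}}pP(q)\le K(q)-P(q)=-\omega M(q)<0 .
\]
This contradiction shows that $q^2=0$.
\end{proof}

\section{The existence of high-energy solutions}

\begin{proof}[Proof of Theorem \ref{T2}]
Apply Proposition \ref{comp} with $X=X_0$ and the sign $-$, together with Lemma \ref{sign} and \eqref{order}. It remains to check positivity under \eqref{old}. For $u\in S_a$, we have $\Psi(u_t)\ge g(t\|\Delta u\|_2)$, where
\[
g(s)=\frac{s^2}2-as-\frac{\cC^p}pa^{p-\sigma}s^\sigma .
\]
Maximizing $g(s)/s$ shows that \eqref{old} is equivalent to $\max g>0$, as in \cite[Lemma 2.1]{SYZ}. The map $t\mapsto\Psi(u_t)$ vanishes at $0$, tends to $-\infty$, and has its only local maximum in $(0,\infty)$ at $t^-$. So its value there is at least $\max g$, and $e^-(a)\ge\max g>0$.
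\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $m>0$ be arbitrary. By Lemma \ref{sym}$(i)$, $D(X_\ell)\le\cC(X_\ell)^p\to0$, so $m<m_*(X_\ell)$ for all large $\ell$. Proposition \ref{comp} gives a solution $u_\ell^-\in X_\ell$ of type $-$, with mass $m$ and multiplier greater than $1$. By \eqref{minus}, $A(u_\ell^-)\to\infty$, and so $E(u_\ell^-)\to\infty$ by \eqref{coer}.

If $p<4$, Lemma \ref{strict} and Proposition \ref{comp} also give a solution $u_\ell^+\in X_\ell$ of type $+$, with mass $m$, $E(u_\ell^+)<0$ and multiplier $\lambda_\ell^+>1$. By \eqref{plus} and Lemma \ref{sym}$(i)$, $P(u_\ell^+)\to0$. Since
\[
-\tfrac1pP(u_\ell^+)\le E(u_\ell^+)<0,\qquad 0<(\lambda_\ell^+-1)m\le P(u_\ell^+),
\]
we obtain $E(u_\ell^+)\to0^-$ and $\lambda_\ell^+\to1^+$.

All these solutions are nonradial by \eqref{odd}. For $N\ge4$ the spaces $X_\ell$ are closed under conjugation, so the solutions can be taken real. Undoing the normalization $\mu=2$ gives the theorem.
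\end{proof}

\end{document}
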